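\documentclass[aps,pra,amsmath,amssymb,amsfonts,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cI}{{\cal I}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title{Sum-of-Squares Perturbation Theory with Large Interaction Terms: The Degree Required}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Ref.~\cite{hastingsII}, Hastings gave a self-consistent sum-of-squares decomposition that bounds the ground state energy of a fermionic Hamiltonian $H_0+\epsilon V$ with error $O(\epsilon^4)$ when $H_0$ contains density-density terms of order unity. That decomposition has degree ten and requires the attractive terms to obey a network flow condition. Here we determine which large terms can be treated at a given degree. For any $H_0$ that conserves the number of excitations, we give a criterion, sharp up to the boundary of a convex cone, that separates error $O(\epsilon^4)$ from error $\Omega(\epsilon^2)$, together with a convergent self-consistent decomposition attaining the former. Degree six, the least possible, already goes beyond the flow condition. Degree eight covers every positive semidefinite density-density interaction, and it is necessary for generic perturbations of a large Coulomb lattice. The construction extends to all orders, with error $O(\epsilon^{2k+2})$ at degrees $8k-2$ and $8k$ for these two classes. Finally, we show that density-dependent pair creation in $H_0$ can force the degree to grow linearly with the number of modes, even at second order.
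\end{abstract}
\maketitle

\section{Introduction}
The sum-of-squares hierarchy, known in quantum chemistry as the reduced density matrix (RDM) method~\cite{coleman,erdahl,mazziotti}, bounds a ground state energy from below by writing the Hamiltonian as a scalar plus a sum of terms $O^\dagger O$. At degree $2D$, the operators $O$ have degree at most $D$ in the creation and annihilation operators. The cost rises quickly with $D$, so it is useful to know the least degree that reproduces a given order of perturbation theory.

Most of what is known concerns a quartic perturbation of a \emph{quadratic} Hamiltonian. Hastings showed that degree four misses second order while degree six reproduces it~\cite{hastings2022}, and that every order is reproduced at some finite degree~\cite{hastings2023}. He also showed that a self-consistent decomposition of degree six reproduces third order~\cite{hastingsI}. Nakata has since obtained third order from the $T_2'$ condition in the M{\o}ller--Plesset setting, where the unperturbed Hamiltonian is again quadratic~\cite{nakata}. For spin chains close to a non-interacting Hamiltonian, a different hierarchy, built from local marginals, is known to converge exponentially~\cite{lin}.

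In chemistry, however, some quartic terms are too large to count as part of the perturbation. Ref.~\cite{hastingsII}, which is the closest work to this one, moves density-density and density-dependent hopping terms into the unperturbed Hamiltonian and still obtains error $O(\epsilon^4)$. It has three limitations. It squares operators of degree five, so it lies at degree ten of the hierarchy. It requires the attractive density-density terms to obey a network flow condition in which the repulsive terms give no help, and this excludes long-range Coulomb interactions on large systems. Finally, it leaves density-dependent pair creation as a possible extension.

In this paper we lower the degree, enlarge the range, and reach all orders of perturbation theory. We also prove lower bounds showing that, at third order, the degrees we obtain cannot be reduced and that pair creation cannot be included at any fixed degree. The main new step in the construction is to add to the decomposition a small multiple of the square of every product of at most $D$ annihilation operators. These squares can absorb any unwanted term without raising the degree.

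\section{Background and Main Results}
There are $n$ fermionic modes, with $n_i=\psi_i^\dagger\psi_i$ and $N=\sum_i n_i$. We consider
\be
H=H_0+\epsilon V,
\ee
where $H_0$ and $V$ are Hermitian even polynomials of degree at most four. We assume that particle-hole conjugation has made the empty state $|0\rangle$ the unique ground state of $H_0$, with energy zero. Thus $N$ counts excitations rather than electrons. For small $\epsilon$, the ground state energy $E$ and ground state $\Psi=|0\rangle+\sum_{m\geq1}\epsilon^m\Psi_m$ of $H$ are analytic, where we normalize $\langle0|\Psi\rangle=1$. As in Ref.~\cite{hastingsII}, asymptotic statements refer to $\epsilon\to0$ with $H_0$ and $V$ fixed.

For a set of modes $J$, let $\psi_J$ be the product of the $\psi_j$ with $j\in J$ in increasing order, and let $|J\rangle=\psi_J^\dagger|0\rangle$. The monomials $\psi_K^\dagger\psi_J$ form a basis for the operators. Such a monomial has degree $|K|+|J|$ and \emph{grade} $|K|-|J|$, the amount by which it raises $N$. Let $\cP_D$ be the operators of degree at most $D$, and let $\cF_p$ be the span of the states with at most $p$ excitations. We write $|O|^2=O^\dagger O$, and we write $\Sigma({\cal S})$ for the cone of finite sums $\sum_\alpha|O_\alpha|^2$ with all $O_\alpha\in{\cal S}$. The error of the degree-$2D$ sum-of-squares is
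\be
\Delta_D=E-\sup\{\lambda: H-\lambda\in\Sigma(\cP_D)\}.
\ee

\subsection{The Self-Consistent Method}
Any decomposition $H=\lambda+\sum_\alpha|O_\alpha|^2$ obeys
\be
\label{wigner}
(E-\lambda)\,\|\Psi\|^2=\sum_\alpha\|O_\alpha\Psi\|^2 .
\ee
So the error is $O(\epsilon^{2k+2})$ if $O_\alpha\Psi=O(\epsilon^{k+1})$ for all $\alpha$. This is the analogue of Wigner's rule given in Ref.~\cite{hastingsI}. Extending the terminology of Ref.~\cite{hastingsII}, we call this condition on the $O_\alpha$ the error property at order $k$.

The self-consistent method starts from squares that have the error property and whose sum is close to $H$. It then feeds the difference back into the squares until the difference is a scalar. For this to work one needs closure: every term that the iteration generates must be one that it can cancel. In Ref.~\cite{hastingsII}, the squares at $\epsilon=0$ are those of the operators
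\be
\label{oldops}
\psi_i+n_j\sum_{l\neq j}u_l\psi_l ,
\ee
and closure is obtained by adding $\epsilon n_j$ times a cubic to each of them. This is the origin of the terms of degree five.

\subsection{Results}
Define
\be
\cL_D=\{O\in\cP_D:\ O|0\rangle=0,\ \ O\Psi_1\in\cF_D\}.
\ee
These are the operators that can be given the error property at first order without leaving $\cP_D$.

\begin{theorem}
\label{criterion}
(a) If $H_0\notin\Sigma(\cL_D)$, then there is a $c>0$ such that $\Delta_D\geq c\epsilon^2$ for all small $\epsilon$.

(b) Suppose that $D\geq3$ and $\Psi_1\in\cF_{D+1}$; the latter is automatic if $[H_0,N]=0$. If $H_0-\gamma N\in\Sigma(\cL_D)$ for some $\gamma>0$, then $\Delta_D=O(\epsilon^4)$.
\end{theorem}

When $[H_0,N]=0$, the only case left undecided is that $H_0$ lies in the cone while $H_0-\gamma N$ lies outside it for every $\gamma>0$. Density-density, density-dependent hopping, and spin-spin terms of the kinds treated in Ref.~\cite{hastingsII} all commute with $N$.

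To state a condition that does not involve $V$, let $\cA_{D,s}$ be the span of the monomials $\psi_K^\dagger\psi_J$ with $J\neq\emptyset$, degree at most $D$, and grade at most $s$. For example,
\be
\cA_{3,-1}={\rm span}\{\psi_i,\ \psi_i\psi_j,\ \psi_i\psi_j\psi_l,\ \psi_l^\dagger\psi_i\psi_j\}.
\ee

\begin{theorem}
\label{allorders}
Suppose that $[H_0,N]=0$, $k\geq1$, and $D\geq4k-1$. If $H_0-\gamma N\in\Sigma(\cA_{D,D-4k})$ for some $\gamma>0$, then $\Delta_D=O(\epsilon^{2k+2})$ for every $V$. In particular, if $H_0-\gamma N\in\Sigma(\cP_d)$ with $d\geq 1$, then $D=d+4k-2$ suffices.
\end{theorem}

The last sentence follows from the one before it. In a decomposition of $H_0-\gamma N$, every squared operator annihilates $|0\rangle$, so its monomials have $J\neq\emptyset$ and grade at most $d-2$. Thus third order costs at most four more degrees of the hierarchy than certifying the unperturbed gap in this way. At degree six the condition has a converse.

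\begin{theorem}
\label{six}
Suppose that $[H_0,N]=0$ and $n\geq88$. If $H_0\notin\Sigma(\cA_{3,-1})$, then $\Delta_3=\Omega(\epsilon^2)$ for all $V$ outside a set of measure zero.
\end{theorem}

The situation is different if $H_0$ does not conserve $N$. Take four modes $\psi_1,\ldots,\psi_4$ and $M$ further pairs of modes $a_t,b_t$, so that $n=2M+4$, and let
\be
\label{pairH}
H_0=N+g\,n_1\sum_{t=1}^M(a_t^\dagger b_t^\dagger+\hc),\qquad V=\psi_1^\dagger\psi_2^\dagger\psi_3^\dagger\psi_4^\dagger+\hc
\ee

\begin{theorem}
\label{pair}
For \cref{pairH} with any $0<g\leq1/(2\sqrt M)$, we have $H_0-N/2\in\Sigma(\cP_2)$, and yet $\Delta_D=\Omega(\epsilon^2)$ for every $D<M/6$.
\end{theorem}

We prove \cref{criterion}(b) and \cref{allorders} in \cref{construction}, and \cref{criterion}(a) in \cref{necessity}. In \cref{range} we prove \cref{six} and apply these results to density-density terms. \Cref{pair} is proved in \cref{pairsec}.

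\section{A Closed Self-Consistent Sum-of-Squares at Any Order}
\label{construction}
We prove \cref{criterion}(b) and \cref{allorders} together, with $k=1$ in the former case. The decomposition uses three ingredients.

\subsection{Ingredients}
The first ingredient is a supply of adjustable squares. Let $\cI$ be the family of nonempty sets of at most $D$ modes, and let $\delta=\gamma/|\cI|$. The following is a variant of Lemma~1 of Ref.~\cite{hastings2022} which keeps track of the grade.

\begin{lemma}
\label{pad}
If $D\geq3$, then $\gamma N-\delta\sum_{I\in\cI}|\psi_I|^2\in\Sigma(\cA_{D,-1})$.
\end{lemma}
\begin{proof}
For $I=\{i_1,\ldots,i_p\}$,
$$N-|\psi_I|^2=\sum_{j\neq i_1}|\psi_j|^2+\sum_{t=2}^p n_{i_1}\cdots n_{i_{t-1}}(1-n_{i_t}).$$
The term with $t=2$ is $|\psi_{i_1}(1-n_{i_2})|^2$. A term with $t\geq3$ is $|\psi_{i_t}^\dagger\psi_{i_1}\cdots\psi_{i_{t-1}}|^2$. All of these operators are in $\cA_{D,-1}$. Multiply by $\delta$ and sum over $I$.
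\end{proof}

Under the hypotheses of \cref{criterion}(b) we have $\cA_{D,-1}\subset\cL_D$, and under those of \cref{allorders} we have $\cA_{D,-1}\subset\cA_{D,D-4k}$. Hence
\be
\label{H0dec}
H_0=\sum_\alpha|O_\alpha|^2+\delta\sum_{I\in\cI}|\psi_I|^2,
\ee
with each $O_\alpha$ in $\cL_D$ or in $\cA_{D,D-4k}$, respectively. In the second case we may assume that each $O_\alpha$ has a definite grade, by averaging \cref{H0dec} over conjugation by $e^{i\theta N}$. The margin $\gamma$ plays the role of an interior point condition, as in the stability theory of commutative relaxations~\cite{cifuentes}.

The second ingredient is a way to distribute an arbitrary term among the new squares.

\begin{lemma}
\label{split}
There are real-linear maps $\Theta_I$, for $I\in\cI$, from the Hermitian operators in $\cP_{2D}$ to $\cP_D$, such that
\be
X=X_{\rm sc}+\delta\sum_{I\in\cI}\bigl(\psi_I^\dagger\,\Theta_I(X)+\hc\bigr),
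\ee
where $X_{\rm sc}=\langle0|X|0\rangle$. If $X|0\rangle=0$, then $\Theta_I(X)|0\rangle=0$. If the grades in $X$ lie in $[-q,q]$, then those in $\Theta_I(X)$ lie in $[-|I|,q-|I|]$.
\end{lemma}
\begin{proof}
Write $X=X_{\rm sc}+X_++X_+^\dagger$, where $X_+$ consists of the terms of positive grade and half of each nonscalar term of grade zero. A monomial $\psi_K^\dagger\psi_J$ in $X_+$ has $K\neq\emptyset$ and $|K|\geq|J|$. Let $I$ be the first $\min(|K|,D)$ elements of $K$. The monomial equals $\pm\psi_I^\dagger B$ with $B=\psi_{K\setminus I}^\dagger\psi_J$. The degree of $B$ is $|J|\leq D$ if $|K|\leq D$, and is $|K|+|J|-D\leq D$ otherwise. Define $\delta\,\Theta_I(X)$ by collecting these operators $\pm B$ with their coefficients. If $X|0\rangle=0$, then no monomial of $X$ has $J=\emptyset$, so each $B$ annihilates $|0\rangle$. The grade of $B$ is that of the original monomial minus $|I|$.
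\end{proof}

The third ingredient is a dressing by creation operators, as in coupled cluster theory~\cite{coester}. Every state is obtained from $|0\rangle$ by a unique polynomial in the $\psi_i^\dagger$. Write $\Psi=W|0\rangle$ in this way. Since $W-1$ is nilpotent, $W^{-1}$ is also a polynomial in the $\psi_i^\dagger$. Given an operator $B$ with $B|0\rangle=0$, write $B\Psi=W_B|0\rangle$ and expand $W_BW^{-1}=\sum_{j\geq1}\epsilon^jc_j(B)$. Since $W_BW^{-1}\Psi=B\Psi$, the operator
\be
\label{dress}
B^{[p]}=B-\sum_{j=1}^p\epsilon^jc_j(B)\qquad{\rm obeys}\qquad B^{[p]}\Psi=O(\epsilon^{p+1}).
\ee
Note that $c_1(B)|0\rangle=B\Psi_1$. So $B^{[1]}\in\cP_D$ whenever $B\in\cL_D$.

At higher order we need a bound on the grades. Suppose that $[H_0,N]=0$. The recursion $H_0\Psi_m=-V\Psi_{m-1}+\sum_{j=1}^mE_j\Psi_{m-j}$, where $\Psi_0=|0\rangle$ and $E=\sum_j\epsilon^jE_j$, shows that $\Psi_m\in\cF_{4m}$. Hence the coefficient of $\epsilon^m$ in $W$, and so also in $W^{-1}$, has grades in $[0,4m]$. It follows that
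\be
\label{grades}
B\ \hbox{has grades in}\ [q_1,q_2]\quad\Longrightarrow\quad c_j(B)\ \hbox{has grades in}\ [q_1,q_2+4j].
\ee
For a polynomial in the $\psi_i^\dagger$ alone, the degree is the largest grade.

\subsection{The Decomposition}
Begin with $\tilde O_\alpha=O_\alpha^{[k]}$ and $F_I=\psi_I^{[k]}$. These have the error property at order $k$. They lie in $\cP_D$, by the definition of $\cL_D$ in the case of \cref{criterion}(b) and by \cref{grades} in the case of \cref{allorders}. Define the residual
\be
\label{resid}
R=H-E-\sum_\alpha|\tilde O_\alpha|^2-\delta\sum_{I}|F_I|^2 .
\ee
This is a Hermitian element of $\cP_{2D}$, analytic in $\epsilon$, and it is $O(\epsilon)$ by \cref{H0dec}. We remove it in two stages, changing only the $F_I$.

\emph{First stage.} For $m=1,\ldots,k$ in turn, suppose that $R=\epsilon^mR_m+O(\epsilon^{m+1})$ and that all squares have the error property at order $k$. Since $(H-E)\Psi=0$, \cref{resid} gives $R\Psi=O(\epsilon^{k+1})$. The coefficient of $\epsilon^m$ in this equation says that $R_m|0\rangle=0$. By \cref{split}, $\Theta_I(R_m)$ annihilates $|0\rangle$ and so can be dressed. Replace
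\be
\label{update}
F_I\ \longrightarrow\ F_I+\epsilon^m\,\Theta_I(R_m)^{[k-m]}.
\ee
By \cref{dress}, the error property is preserved. The change in $\delta\sum_I|F_I|^2$ is $\epsilon^mR_m+O(\epsilon^{m+1})$, so the new residual is $O(\epsilon^{m+1})$.

We must check that \cref{update} stays in $\cP_D$. For $k=1$ this is immediate from \cref{split}, because the added term is not dressed. For \cref{allorders}, we claim that each squared operator has a definite grade $q$ at $\epsilon=0$, and that its coefficient of $\epsilon^j$ has grades in $[q,q+4j]$. This holds initially by \cref{grades}. If it holds before step $m$, then $R_m$ has grades in $[-4m,4m]$, so $\Theta_I(R_m)$ has grades in $[-|I|,4m-|I|]$. By \cref{grades}, the claim then holds after step $m$. Moreover, the creation polynomials introduced in \cref{update} have degree at most
$$4m-|I|+4(k-m)\leq4k-1\leq D,$$
as required.

\emph{Second stage.} Now $R=O(\epsilon^{k+1})$, so further corrections need no dressing. For Hermitian $X\in\cP_{2D}$, \cref{split} gives
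\be
\label{Heff}
\sum_\alpha|\tilde O_\alpha|^2+\delta\sum_I|F_I+\Theta_I(X)|^2=H-E-X_{\rm sc}+\bigl(X-R+Q(X)\bigr),
\ee
where
$$Q(X)=\delta\sum_I\bigl((F_I-\psi_I)^\dagger\Theta_I(X)+\hc\bigr)+\delta\sum_I|\Theta_I(X)|^2 .$$
The operator $Q(X)$ is again a Hermitian element of $\cP_{2D}$, which is the closure property. We have $Q(0)=0$, and since $F_I-\psi_I=O(\epsilon)$, there is a constant $C$ with
$$\|Q(X)-Q(X')\|\leq C\bigl(|\epsilon|+\|X\|+\|X'\|\bigr)\|X-X'\|.$$
So for small $\epsilon$ the map $X\mapsto R-Q(X)$ is a contraction of the ball $\|X\|\leq2\|R\|$ into itself, with ratio $O(\epsilon)$. At its fixed point, \cref{Heff} is an exact decomposition of $H$ of degree $2D$, with $\lambda=E+X_{\rm sc}$. Since $X=O(\epsilon^{k+1})$, all squares still have the error property at order $k$. By \cref{wigner}, $E-\lambda=O(\epsilon^{2k+2})$. This proves \cref{criterion}(b) and \cref{allorders}.

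Remark: the maps $\Theta_I$ ignore scalars, so one does not need to know $E$ to run the iteration. Given the decomposition of $H_0-\gamma N$, the inputs are $\Psi_1,\ldots,\Psi_k$, and no semidefinite program is solved. For fixed $D$, each step takes time polynomial in $n$.

\subsection{Example of the Correction Step}
The following shows where the saving in degree comes from. Suppose that $H_0$ contains the square of $\psi_1(1+un_5)$, and that dressing adds $\epsilon\mu\psi_2^\dagger\psi_3^\dagger\psi_4^\dagger$ to this operator, with $u,\mu$ real. The square then contains the unwanted term
$$\epsilon u\mu\,\psi_1^\dagger\psi_2^\dagger\psi_3^\dagger\psi_4^\dagger n_5+\hc$$
To cancel it inside the same square, one splits off $\psi_1^\dagger$, and what is left has degree five. We instead split it as $(\psi_1^\dagger\psi_2^\dagger\psi_3^\dagger)(\psi_4^\dagger n_5)$ and cancel it inside the square
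$$\delta\,\Bigl|(\psi_3\psi_2\psi_1)^{[1]}-\frac{\epsilon u\mu}{\delta}\,\psi_4^\dagger n_5\Bigr|^2 .$$
The correction is cubic. It carries a factor of $\epsilon$ and annihilates $|0\rangle$, so it acts on $\Psi$ only at order $\epsilon^2$.

\section{When the Sum-of-Squares Misses Second Order}
\label{necessity}
We now prove \cref{criterion}(a). Suppose that no such $c$ exists. Then, along some sequence of nonzero $\epsilon\to0$, there are decompositions $H=\lambda+\sum_\alpha|O_\alpha|^2$ with $O_\alpha\in\cP_D$ and $E-\lambda=o(\epsilon^2)$. By diagonalizing the Gram matrix, we may assume that there are exactly $\dim\cP_D$ squares, some possibly zero. Taking the trace shows that the $O_\alpha$ are bounded. So on a subsequence they converge to operators $O_\alpha^0\in\cP_D$, and $H_0=\sum_\alpha|O_\alpha^0|^2$.

By \cref{wigner}, $O_\alpha\Psi=o(\epsilon)$. In particular, $O_\alpha^0|0\rangle=0$. Let $\Pi$ project onto the states with more than $D$ excitations. Then $\Pi O_\alpha|0\rangle=0$ exactly, and so
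$$\Pi O_\alpha^0\Psi_1=\lim\epsilon^{-1}\Pi O_\alpha\Psi=0 .$$
Hence every $O_\alpha^0$ is in $\cL_D$, contradicting $H_0\notin\Sigma(\cL_D)$.

\section{Range of Hamiltonians Covered at Degrees Six and Eight}
\label{range}

\subsection{Degree Six Suffices Beyond the Flow Condition}
The operators in \cref{oldops} lie in $\cA_{3,-1}$. This space is invariant under single-particle rotations, so the same is true of the operators used in Ref.~\cite{hastingsII} for spin-spin terms. Hence if $H_0$ is any Hamiltonian constructed there, \cref{allorders} applies to $H_0+\gamma N$ for every $\gamma>0$, with $D=4k-1$. That is, apart from its boundary, the whole range of that decomposition is covered at degree six for third order, and at degree $8k-2$ for order $2k+1$. Degree six cannot be lowered in general, since degree four fails even for quadratic $H_0$~\cite{hastings2022}.

Let us make this explicit for $H_0=\sum_ie_in_i+\sum_{i<j}U_{ij}n_in_j$. The flow condition asks for weights $w_{ij}\geq0$ with $w_{ij}+w_{ji}=\max(-U_{ij},0)$ and $\sum_jw_{ij}\leq e_i$. If the last inequality is strict, then for small $\gamma>0$,
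$$H_0-\gamma N=\sum_{i\neq j}w_{ij}|\psi_i(1-n_j)|^2+\sum_{i<j}\max(U_{ij},0)|\psi_i\psi_j|^2+\sum_i\Bigl(e_i-\gamma-\sum_jw_{ij}\Bigr)|\psi_i|^2$$
is in $\Sigma(\cA_{3,-1})$. The non-degeneracy assumption of Ref.~\cite{hastingsII}, that $u\neq-1$ in each $|\psi_i(1+un_j)|^2$, also provides such a margin. Indeed, that square equals $n_i(1-n_j)+(1+u)^2n_in_j$, from which one may subtract $\min(1,(1+u)^2)\,n_i$ and remain in the cone.

The cone is larger than the flow condition allows, because it can use repulsive terms to offset attractive ones. For example,
\be
(n_1-n_2-n_3)^2=|\psi_1(1-n_2-n_3)|^2+|\psi_2(1-n_1)|^2+|\psi_3(1-n_1)|^2+2|\psi_1^\dagger\psi_2\psi_3|^2 .
\ee
So degree six reproduces third order about $\gamma N+(n_1-n_2-n_3)^2$ for every $\gamma>0$. The flow condition requires $3(1+\gamma)\geq4$.

\subsection{The Converse at Degree Six}
We now prove \cref{six}. By \cref{criterion}(a), it is enough to show that $\cL_3=\cA_{3,-1}$ for almost every $V$.

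An operator in $\cP_3$ that annihilates $|0\rangle$ is the sum of an element of $\cA_{3,-1}$, a term $B_0$ of the form $\psi^\dagger\psi$, and a term $B_1$ of the form $\psi^\dagger\psi^\dagger\psi$. The state $\Psi_1$ has components with two and four excitations. Call the latter $\phi$. The operator is in $\cL_3$ exactly when $B_0\phi=B_1\phi=0$. So we must show that these equations force $B_0=B_1=0$. It is enough to treat $B_1$, since $B_0\phi=0$ would then imply $\psi_a^\dagger B_0=0$ for all $a$, and hence $B_0=0$.

The map $B_1\mapsto B_1\phi$ is given by a matrix that is linear in $\phi$. If it is injective for one $\phi$, then some maximal minor is a nonzero polynomial, and it is injective for almost every $\phi$. The map $V\mapsto\phi$ is real-linear, and it is onto because $H_0$ is invertible on the states with four excitations. Thus \cref{six} follows from the next lemma.

\begin{lemma}
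For $n\geq88$, there is a state $\phi$ with four excitations such that the only $B_1=\sum_j\sum_{a<b}P_j(a,b)\psi_a^\dagger\psi_b^\dagger\psi_j$ with $B_1\phi=0$ is $B_1=0$.
\end{lemma}
\begin{proof}
We use Hanani's theorem~\cite{hanani}: if $n'\equiv1$ or $4\pmod{12}$, then there is a family of four-element subsets (blocks) of $n'$ points such that each pair of points lies in exactly one block. Take the least such $n'\geq n$, so that $n'-n\leq8$. Each point lies in $r=(n'-1)/3\geq29$ blocks. Identify $n$ of the points with the modes, and retain the blocks that contain only modes. Each mode is in at least $21$ retained blocks. Let $\phi=\sum_S|S\rangle$, summed over the retained blocks, and suppose that $B_1\phi=0$.

First take $j\notin\{a,b\}$. Let $T$ be the block containing $a$ and $b$. The blocks through $j$ are disjoint apart from $j$, so there is a retained block $S\ni j$ such that $S\setminus\{j\}$ misses $T$. Let $Y=(S\setminus\{j\})\cup\{a,b\}$, which has five elements. A retained block $S'$ contributes to $\langle Y|B_1|\phi\rangle$ only if it contains three points of $Y$. These cannot include both $a$ and $b$, since then $S'=T$ would meet $S\setminus\{j\}$. So they include two points of $S$, and $S'=S$. Hence $\langle Y|B_1|\phi\rangle=\pm P_j(a,b)$, and this coefficient vanishes.

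The remaining terms have the form $B_1=\sum_b\psi_b^\dagger\sum_{j\neq b}p_j(b)n_j$. A five-element set contains at most one block, so the states $\psi_b^\dagger|S\rangle$ with $b\notin S$ are orthonormal. Fix $b$. Then the vector $p=(p_j(b))_j$ obeys $\sum_{j\in S}p_j=0$ for every retained block $S$ not containing $b$. Extend $p$ by zero to the set $Z$ consisting of $b$ and the $n'-n$ extra points, so that $|Z|\leq9$. Summing over all blocks,
$$\sum_S\Bigl|\sum_{j\in S}p_j\Bigr|^2=(r-1)\|p\|^2+\Bigl|\sum_jp_j\Bigr|^2\geq28\|p\|^2 .$$
On the other hand, only blocks meeting $Z$ contribute. Each contributes at most $3\sum_{j\in S}|p_j|^2$, and each point outside $Z$ lies in at most nine of them. So the sum is at most $27\|p\|^2$, and $p=0$.
\end{proof}

\subsection{Coulomb Terms Need Degree Eight}
After particle-hole conjugation, the charge carried by an excitation is $\sigma_i=\pm1$, and a density-density interaction takes the form
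\be
\label{psd}
H_0=\sum_ie_in_i+\sum_{i,j}v_{ij}\sigma_i\sigma_jn_in_j .
\ee
Suppose that all $e_i>0$ and that the real symmetric matrix $v$ is positive semidefinite, of any strength and range. Diagonalizing $v$ writes the second term as a sum of squares of operators linear in the $n_i$. So \cref{allorders} applies with $d=2$: degree eight reproduces third order, and degree $8k$ reproduces order $2k+1$. An approach to this class is sketched in Ref.~\cite{hastingsII}, but no closed decomposition is obtained there.

To see that degree eight is needed, put one mode of each sign on each site $x$ of an $\ell\times\ell\times\ell$ cubic lattice. Let $\rho_x=n_{x,+}-n_{x,-}$, and let
\be
\label{coulomb}
H_0=eN+\sum_{x,y}v_{xy}\rho_x\rho_y,\qquad v_{xy}=\frac{g}{\sqrt{1+|x-y|^2}} .
\ee
This kernel is positive semidefinite, being a positive mixture of Gaussians.

\begin{corollary}
Fix $e,g>0$. For all large enough $\ell$, the Hamiltonian of \cref{coulomb} has $\Delta_4=O(\epsilon^4)$ for every $V$, and $\Delta_3=\Omega(\epsilon^2)$ for almost every $V$.
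\end{corollary}
\begin{proof}
The first claim has just been shown. For the second, by \cref{six} it suffices to show that $H_0\notin\Sigma(\cA_{3,-1})$. Suppose otherwise. Averaging over independent phase rotations of the modes leaves $H_0$ unchanged and removes cross terms between monomials with different phases. So $H_0$ is a nonnegative combination of terms
\be
\label{diagcone}
n_i\Bigl|\beta_0+\sum_{j\neq i}\beta_jn_j\Bigr|^2,\qquad n_in_j,\qquad n_in_jn_l,\qquad n_in_j(1-n_l),
\ee
with $i,j,l$ distinct. (Products of this kind also occur in the Lov\'asz--Schrijver relaxations~\cite{ls}.) Define a linear functional on products of one, two, or three distinct number operators by
$$\bE[n_i]=1,\qquad
\bE[n_in_j]=\begin{cases}1/4&\sigma_i=\sigma_j,\\1/3&\hbox{otherwise},\end{cases}\qquad
\bE[n_in_jn_l]=\begin{cases}1/4&\sigma_i=\sigma_j=\sigma_l,\\1/6&\hbox{otherwise}.\end{cases}$$
It is nonnegative on the last three kinds of term in \cref{diagcone}. For the first kind, let $\beta_+$ and $\beta_-$ be the sums of $\beta_j$ over the modes $j\neq i$ with $\sigma_j=\sigma_i$ and with $\sigma_j=-\sigma_i$, respectively. The value of $\bE$ on that term is
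$$\begin{pmatrix}\beta_0\\ \beta_+\\ \beta_-\end{pmatrix}^{\!\dagger}
\begin{pmatrix}1&1/4&1/3\\1/4&1/4&1/6\\1/3&1/6&1/6\end{pmatrix}
\begin{pmatrix}\beta_0\\ \beta_+\\ \beta_-\end{pmatrix}
+\frac16\sum_{j:\,\sigma_j=-\sigma_i}|\beta_j|^2 .$$
The leading principal minors of the matrix are $1$, $3/16$, and $1/288$, so this is nonnegative too. Hence $\bE[H_0]\geq0$.

However, $\bE[\rho_x^2]=4/3$, and $\bE[\rho_x\rho_y]=-1/6$ for $x\neq y$. Since $v_{xy}\geq g/(\sqrt3\,\ell)$,
$$\ell^{-3}\,\bE[H_0]\leq2e+\frac{4g}{3}-\frac{g(\ell^3-1)}{6\sqrt3\,\ell},$$
which is negative for large $\ell$.
\end{proof}

The flow condition implies $H_0\in\Sigma(\cA_{3,-1})$, so this also shows that the decomposition of Ref.~\cite{hastingsII} does not apply to \cref{coulomb} for large $\ell$.

\section{Density-Dependent Pair Creation}
\label{pairsec}
Ref.~\cite{hastingsII} suggests that terms $n_i(\psi_j^\dagger\psi_l^\dagger+\hc)$ could be included in $H_0$ by adding corrections with five creation operators. The difficulty is that such terms can act repeatedly at no cost in $\epsilon$, so that $\Psi_1$ may contain any number of excitations. We now prove \cref{pair}, which shows that no bounded degree overcomes this in general.

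First, we have the identity
\begin{align}
H_0-\frac N2={}&\sum_t\Bigl(\frac12|(a_t+2gb_t^\dagger)\psi_1|^2+\frac12|\psi_1^\dagger a_t|^2+\frac12|b_t|^2+2g^2|b_t\psi_1|^2\Bigr)\nonumber\\
&+\Bigl(\frac12-2Mg^2\Bigr)n_1+\frac12(n_2+n_3+n_4).
\end{align}
So $H_0-N/2\in\Sigma(\cP_2)$, and in particular $|0\rangle$ is the unique ground state. By \cref{criterion}(a), it remains to show that $H_0\notin\Sigma(\cL_D)$ when $M>6D$.

\emph{Reduction to the pairs.} Let $|f\rangle$ be the state of the first four modes in which all four are filled. On states $|f\rangle\otimes\chi$, the Hamiltonian $H_0$ acts on $\chi$ as the quadratic operator
$$h=4+\sum_t\bigl(a_t^\dagger a_t+b_t^\dagger b_t+g(a_t^\dagger b_t^\dagger+\hc)\bigr)=h_0+\omega\tilde N .$$
Here $\omega=\sqrt{1+g^2}$ and $h_0=4-M(\omega-1)>0$, and $\tilde N=\sum_t\tilde N_t$ counts Bogoliubov quasiparticles, with $\tilde N_t$ acting on pair $t$. From now on, $|0\rangle$, $\cP_D$, and $\cF_p$ refer to the $2M$ paired modes. We have $\Psi_1=-|f\rangle\otimes\xi$, where $\xi=h^{-1}|0\rangle$.

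Suppose that $H_0=\sum_\alpha|O_\alpha|^2$ with $O_\alpha\in\cL_D$. Expand $O_\alpha(|f\rangle\otimes\chi)=\sum_{f'}|f'\rangle\otimes B_{\alpha f'}\chi$ in occupation states $f'$ of the first four modes. This gives a family of operators $B$ with
\be
\label{hdec}
h=\sum_B|B|^2,\qquad B\in\cP_D,\qquad B\xi\in\cF_D .
\ee

\emph{Components of $B$.} The Bogoliubov transformation is linear, so it preserves $\cP_D$. Hence $B=\sum_{q=-D}^DB_q$ with $B_q\in\cP_D$ and $[\tilde N,B_q]=qB_q$. We claim that
\be
\label{fiveD}
B_q\xi\in\cF_{5D}.
\ee
Indeed, suppose that $B'\in\cP_D$ and $B'\xi\in\cF_p$ with $p\geq D$. Then $[h,B']\in\cP_D$, and
$$[h,B']\xi=hB'\xi-B'|0\rangle\in\cF_{p+2}.$$
By Lagrange interpolation, $B_q$ is obtained from $B$ by applying a polynomial of degree $2D$ in the map $[h,\cdot\,]$. This gives \cref{fiveD}.

\emph{The contradiction.} The empty state of one pair has $\tilde N_t=0$ with some probability $\pi_0$ and $\tilde N_t=2$ with probability $\pi_2=1-\pi_0$. Both are nonzero because $g\neq0$. Choose a complex $z$ with $z^2=-\pi_0/\pi_2$, and let
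$$G=z^{\tilde N}=\prod_tz^{\tilde N_t}.$$
Each factor is an even operator on one pair, and its expectation value in the empty state of that pair is $\pi_0+\pi_2z^2=0$. So the matrix element of $G$ between two occupation states vanishes whenever some pair is empty in both. Since $M>6D$, all matrix elements of $G$ between $\cF_{5D}$ and $\cF_D$ vanish. Using $GB_q^\dagger=z^{-q}B_q^\dagger G$ together with \cref{hdec,fiveD}, we find
$$\langle\xi|Gh|\xi\rangle=\sum_B\sum_qz^{-q}\langle B_q\xi|G|B\xi\rangle=0 .$$
But we can also evaluate the left-hand side directly:
$$\langle\xi|Gh|\xi\rangle=\langle0|h^{-1}G|0\rangle=\int_0^\infty\langle0|e^{-\tau h}G|0\rangle\,{\rm d}\tau=\pi_0^M\int_0^\infty e^{-\tau h_0}\bigl(1-e^{-2\omega\tau}\bigr)^M{\rm d}\tau>0 .$$
This contradiction proves \cref{pair}.

Remark: if the $a_t$ and $\psi_1,\psi_2$ are electrons, and the $b_t$ and $\psi_3,\psi_4$ are holes, then \cref{pairH} conserves physical charge. Note also that the obstruction concerns only pair creation placed in $H_0$. The same terms placed in $\epsilon V$ are covered by \cref{allorders}.

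\section{Extensions}
We have characterized, up to a boundary case, the excitation-conserving large terms for which a given degree of the sum-of-squares reproduces third order perturbation theory. We close with what is not settled.

First, our constants, and the range of $\epsilon$ in which the iteration is proved to converge, depend on $n$. It would be valuable to prove an error $O(n\epsilon^4)$, uniformly in system size, for \cref{coulomb} with a local perturbation.

Second, a lower degree need not mean a faster algorithm. At degree six our decomposition adjusts $O(n^3)$ squares, while that of Ref.~\cite{hastingsII} is a small fragment of degree ten and may be cheaper per iteration. We have not compared them numerically. The second stage only needs the squares $|\psi_I|^2$ that the residuals actually reach, so sparse Hamiltonians may allow savings.

Third, \cref{six} concerns generic perturbations. If $V$ conserves charge or spin, then $\cL_3$ can be larger than $\cA_{3,-1}$. For instance, the total charge is in $\cL_3$ when it is conserved. \Cref{criterion} still applies in these cases, with the larger space.

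Finally, our lower bounds are proved at second order, where they show that the degrees obtained for $k=1$ are optimal. We do not know whether $8k-2$ and $8k$ are optimal for $k\geq2$.

\end{document}
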